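\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newcounter{paraga}[section]
\newcommand{\paraga}{\medskip\stepcounter{paraga}\noindent{\bf\arabic{paraga}.}\ }
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cU}{\mathcal U}
\newcommand{\Diff}{\mathrm{Diff}}
\DeclareMathOperator{\Span}{span}

\title{\textbf{An elementary proof of the persistence of normally hyperbolic
submanifolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that a compact normally hyperbolic invariant submanifold
of a $C^1$-diffeomorphism persists, and remains locally unique, under
$C^1$-small perturbations. The perturbed submanifold is found one point at a
time, by minimising on each normal fibre the largest distance from a finite
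piece of orbit to the unperturbed submanifold. Its smoothness and its normal
hyperbolicity come from one inequality between growth rates. The proof uses no
graph transform, no fixed point theorem and no degree theory, and it does not
go through the stable and unstable manifolds.
\end{abstract}

\section{Introduction}

\paraga Consider a $C^1$-diffeomorphism $f$ of a manifold $M$ and a compact
submanifold $N$ with $f(N)=N$. Normal hyperbolicity means that the directions
transverse to $N$ split into contracted and expanded ones, and that this
contraction and expansion are stronger than anything which happens along $N$.
The basic theorem of the subject, due to Fenichel (\cite{Fen71}) and to Hirsch,
Pugh and Shub (\cite{HPS77}), says that such a submanifold survives
perturbation: if $g$ is $C^1$-close to $f$, the points whose whole $g$-orbit
stays near $N$ form a normally hyperbolic submanifold $N_g$, which is
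$C^1$-close to $N$. By a theorem of Ma\~n\'e (\cite{Man78}), no weaker
hypothesis gives this conclusion.

\paraga The classical proofs apply the contraction principle in a space of
graphs, after Hadamard, or in a space of sequences, after Perron; Chaperon
(\cite{Cha08}) gives a synthetic treatment by generating maps. Berger and
Bounemoura (\cite{BB13}) dispensed with the contraction estimates. They apply
Schauder's theorem to a graph transform to get Lipschitz stable and unstable
manifolds, prove that these are $C^1$ with the cone field criterion for
domination (\cite{New04}), and intersect them.

The proofs closest to ours take place in the phase space. They go back to
McGehee (\cite{McG73}) and include those of Jones (\cite{Jon95}), of Capi\'nski
and Zgliczy\'nski (\cite{CZ11}, \cite{CZ15}) and of Kaloshin and Zhang
(\cite{KZ14}, Appendix~C). There, cones show that a transverse disc contains at
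most one point whose forward orbit stays near $N$. The existence of such a
point requires a topological tool, such as Wa\.zewski's principle, the degree
or an intersection number (see also \cite{CK20}), or else an iteration of
graphs. Again $N_g$ appears as an intersection.

\paraga The main observation of this note is that existence needs nothing more
than the fact that a continuous function on a compact set has a minimum. On a
normal fibre of $N$, choose $z$ so that the piece of orbit
$g^{-k}(z),\dots,g^k(z)$ is as close to $N$ as possible. If it is not very
close, then by hyperbolicity its largest normal coordinate is the stable
coordinate of its first point or the unstable coordinate of its last point. By
a count of dimensions, both can be decreased at once by moving $z$ in the
fibre, which is a contradiction.

This gives $N_g$ directly. There is no space of graphs, so we never have to
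show that the image of a graph is a graph. Non-trivial normal bundles need no
connection and no separate treatment, and $N$ does not have to be smoothed. The
cone field criterion is not quoted either: what we need of it reduces to the
triangle inequality. The prerequisites are calculus, linear algebra, and the
standard facts on embeddings, smooth approximation and tubular neighbourhoods
(\cite{Hir76}).

Several ingredients are borrowed. The uniqueness argument is that of the phase
space proofs above. Smoothness is obtained by confining limits of chords to an
invariant plane field, as in \cite{BB13} and in the work of Bonatti and
Crovisier (\cite{BC16}). The inequality in Lemma~\ref{lem}~(a) is a usual way
of expressing domination (\cite{New04}, \cite{BC16}). The minimisation is
modelled on the d'Alembert--Argand proof of the fundamental theorem of algebra.
Minima of functions of finite orbits are also used to locate invariant
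manifolds numerically (\cite{NGW19}), but we know of no earlier proof of the
persistence theorem along these lines.

Section~\ref{s2} contains the statement, section~\ref{s3} rewrites the
hypothesis in coordinates, and section~\ref{s4} contains the proof.

\section{Normally hyperbolic submanifolds}\label{s2}

\paraga Throughout, $M$ is a smooth Riemannian manifold of dimension $m$, with
norm $\|\cdot\|$, and $N$ is a closed (compact, connected, boundaryless)
$C^1$-submanifold of dimension $n$. The group $\Diff^1(M)$ carries the
compact-open $C^1$-topology, which is metrisable and makes composition and
inversion continuous. We fix $f\in\Diff^1(M)$ with $f(N)=N$, and write
$E^c=TN$.

\begin{definition}
We say that $f$ is normally hyperbolic at $N$ if there are a continuous
$Tf$-invariant splitting $TM_{|N}=E^c\oplus E^s\oplus E^u$ and a number
$0<\lambda<1$ such that, for $x\in N$ and unit vectors
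$v^\sigma\in E^\sigma_x$, $\sigma\in\{c,s,u\}$,
\begin{gather}
\|Tf\,v^s\|<\lambda,\qquad 1<\lambda\|Tf\,v^u\|,\label{hyp}\\
\|Tf\,v^s\|<\lambda\|Tf\,v^c\|,\qquad \|Tf\,v^c\|<\lambda\|Tf\,v^u\|.\label{dom}
\end{gather}
\end{definition}

The rates are only compared at the same point, and any of the three bundles may
be zero. The definition is unchanged if we replace $f$ by $f^{-1}$ and exchange
$s$ and $u$. The words ``by symmetry'' will refer to this.

\paraga The result to be proved is the following.

\begin{theorem}\label{thm}
If $f$ is normally hyperbolic at $N$, there are a neighbourhood $U$ of $N$ in
$M$ and a neighbourhood $\cU$ of $f$ in $\Diff^1(M)$ such that, for every
$g\in\cU$, the invariant set
\[ N_g=\bigcap_{k\in\Z}g^k(U) \]
is the image of a $C^1$-embedding $i_g:N\to M$, and $g$ is normally hyperbolic
at $N_g$. The map $g\mapsto i_g$ is continuous for the $C^1$-topologies, and
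$i_f$ is the inclusion.
\end{theorem}

Every $g$-invariant subset of $U$ lies in $N_g$, so $N_g$ is the only invariant
closed $n$-dimensional submanifold in $U$. Thus the statement contains all of
Theorem~2.1 of \cite{BB13}: existence, $C^1$-closeness, normal hyperbolicity,
uniqueness and uniform local maximality. That paper also has a result without
uniqueness for ``topologically'' normally hyperbolic submanifolds (its
Theorem~3.1), which is neither used nor reproved here.

\section{Coordinates and cones}\label{s3}

\paraga Embed $M$ in some $\R^d$ so that, along $N$, the induced metric is close
to the given one. This can be done with any precision by an explicit formula,
taken from an idea of Nash (\cite{Nas54}). Cover $N$ by finitely many almost
isometric charts $(\varphi_{j1},\dots,\varphi_{jm})$ of $M$, take smooth
functions $a_j$ compactly supported in their domains with $\sum a_j^2=1$ on
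$N$, and let $e$ be any smooth embedding of $M$ in a Euclidean space. For small
$t>0$, the embedding with components $te$, $ta_j\cos(\varphi_{jl}/t)$,
$ta_j\sin(\varphi_{jl}/t)$ induces along $N$ the metric
$\sum_{j,l}a_j^2\,d\varphi_{jl}^2+O(t^2)$.

Next, take $C^1$-subbundles $F^s,F^u$ of $TM_{|N}$ close to $E^s,E^u$, and put
\[ V=\{(x,a,b)\;|\;x\in N,\ a\in F^s_x,\ b\in F^u_x\}\subset\R^{3d}. \]
The tangent space to this $C^1$-submanifold at $(x,0,0)$ is
$T_xN\times F^s_x\times F^u_x$, and there the derivative of
$(x,a,b)\mapsto\exp_x(a+b)$ is the sum of the three components. So this map is
a $C^1$-diffeomorphism from a neighbourhood of the zero section onto a
neighbourhood of $N$ in $M$. We identify the two. Points near $N$, their
differences (which we call \emph{chords}) and tangent vectors are now all
elements $v=(v_c,v_s,v_u)$ of $\R^{3d}$. With the Euclidean norm on each of the
three factors, we set
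\[ |v|=\max(|v_c|,|v_s|,|v_u|),\qquad
   C^\sigma=\{v\in\R^{3d}\;|\;|v_\sigma|=|v|\},\quad \sigma\in\{c,s,u\}. \]
These three closed cones cover $\R^{3d}$. The distance from a point $z$ to $N$
is
\[ \rho(z)=\max(|z_s|,|z_u|). \]

Chords and tangent vectors are related by the mean value inequality, applied in
a chart: if $g_i\to g$ in the $C^1$-topology, $z_i\to z$, $z_i'\to z$ and
$t_i\neq0$, then
\begin{equation}\label{chord}
\frac{z_i-z_i'}{t_i}\to v\quad\Longrightarrow\quad
v\in T_zM\ \text{ and }\ \frac{g_i(z_i)-g_i(z_i')}{t_i}\to Tg\,v.
\end{equation}

\paraga In these coordinates, normal hyperbolicity takes the following form.

\begin{lemma}\label{lem}
One can choose the coordinates, a compact neighbourhood $U=\{\rho\le\delta\}$
of $N$ and a neighbourhood $\cU$ of $f$ so that $E^\sigma\subset C^\sigma$ for
each $\sigma$, and so that the following holds for all $g\in\cU$, all
$z,z'\in U$ and all non-zero $v,w\in T_zM$ with $v\in C^u$.
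\begin{itemize}
\item[(a)] $Tg\,v\in C^u$, and if $Tg\,w\in C^c\cup C^s$ then
$|Tg\,w|/|w|<\lambda\,|Tg\,v|/|v|$.
\item[(b)] $v_u$ is not orthogonal to $F^u_{z_c}$ in $\R^d$.
\item[(c)] If $z-z'\in C^u$, then $g(z)-g(z')\in C^u$ and
$|z-z'|\le\lambda\,|g(z)-g(z')|$.
\end{itemize}
The same holds for $g^{-1}$, with $s$ and $u$ exchanged.
\end{lemma}

\begin{proof}
We claim that for $x\in N$ and $v,w\in T_xM$ with $|v|=|w|=1$ and $v\in C^u$,
\begin{equation}\label{key}
1<\lambda|Tf\,v|,\qquad\text{and}\qquad
|Tf\,w|<\lambda|Tf\,v|\ \text{ if }\ Tf\,w\in C^c\cup C^s.
\end{equation}
This claim involves only the three seminorms $v\mapsto|v_\sigma|$ on $TM_{|N}$.
Replace them for a moment by $v\mapsto\|v^\sigma\|$, where $v^\sigma$ is the
component of $v$ in $E^\sigma$. Then $\|v^u\|=1$ and
$\lambda|Tf\,v|\ge\lambda\|Tf\,v^u\|$. By (\ref{hyp}) and (\ref{dom}), this
exceeds each of $1$, $\|Tf\,w^c\|$ and $\|Tf\,w^s\|$. If
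$Tf\,w\in C^c\cup C^s$, then $|Tf\,w|$ is one of the last two numbers, so
(\ref{key}) holds.

In (\ref{key}) the vectors range over a compact set, the assumptions are closed
conditions and the conclusions are strict inequalities. Hence (\ref{key})
survives a small change of the seminorms. Since $|v_\sigma|$ can be made as
close as we like to $\|v^\sigma\|$ on unit vectors, we can fix coordinates in
which (\ref{key}) holds and $E^\sigma\subset C^\sigma$.

From now on $\delta$ and $\cU$ are small; in particular $U$ and $g^{\pm1}(U)$
lie in the open set where the coordinates are defined. For the same reason as
before, (\ref{key}) then holds at every point of $U$ with any $g\in\cU$ in
place of $f$. Taking $w=v$ shows that $Tg\,v\notin C^c\cup C^s$, and (a)
follows. Property (b) is true for $z\in N$, where $v_u$ is a non-zero element
of $F^u_{z_c}$, and so it is true near $N$ by compactness.

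If (c) failed for arbitrarily small $\delta$ and $\cU$, there would be
counterexamples $g_i,z_i,z_i'$ with $g_i\to f$ and $\rho(z_i),\rho(z_i')\to0$.
As $z_i-z_i'\in C^u$, we have $0<t_i=|z_i-z_i'|\le\rho(z_i)+\rho(z_i')$. Along a
subsequence, $z_i$ and $z_i'$ therefore tend to the same point of $N$, and
$(z_i-z_i')/t_i$ tends to a unit vector $v\in C^u$. By (\ref{chord}),
$(g_i(z_i)-g_i(z_i'))/t_i$ tends to $Tf\,v$, which has norm greater than
$1/\lambda$ and lies outside the closed set $C^c\cup C^s$. So (c) holds for
large $i$, a contradiction. The last assertion follows by symmetry.
\end{proof}

\section{Proof of Theorem~\ref{thm}}\label{s4}

\paraga Let $U$ and $\cU$ be given by Lemma~\ref{lem}; we shall shrink $\cU$
twice. Let $g\in\cU$. The first two steps show that $N_g$ meets each fibre
$V_x=\{x\}\times F^s_x\times F^u_x$ in exactly one point.

\medskip\noindent\emph{Step 1: uniqueness.}\medskip

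If $z,z'\in N_g$ and $z-z'\in C^u$, then (c) gives
\[ |z-z'|\le\lambda^k\,|g^k(z)_u-g^k(z')_u|\le2\delta\lambda^k \]
for all $k\ge0$, so $z=z'$. By symmetry the same is true with $C^s$. Hence
\emph{every chord of $N_g$ lies in $C^c$}, that is
\begin{equation}\label{lip}
|z-z'|=|z_c-z'_c|,\qquad z,z'\in N_g.
\end{equation}
In particular $N_g$ has at most one point in each fibre.

\medskip\noindent\emph{Step 2: existence.}\medskip

Fix $0<\varepsilon<\delta$ such that $f$ and $f^{-1}$ send
$\{\rho\le\varepsilon\}$ into the interior of $U$. If $z\in U$ and
$|z_u|=\rho(z)$, apply (c) to $f$ and $z'=(z_c,0,0)$. Since $f(z')\in N$, we get
$\rho(z)\le\lambda|f(z)_u|\le\lambda\rho(f(z))$. So after shrinking $\cU$, and
by symmetry, we may assume that $g$ and $g^{-1}$ send $\{\rho\le\varepsilon\}$
into $U$, and that for $z\in U$,
\begin{equation}\label{max}
\begin{aligned}
|z_u|=\rho(z)\ge\varepsilon&\quad\Longrightarrow\quad\rho(g(z))>\rho(z),\\
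|z_s|=\rho(z)\ge\varepsilon&\quad\Longrightarrow\quad\rho(g^{-1}(z))>\rho(z).
\end{aligned}
\end{equation}

Fix $x\in N$. For $k\ge0$, consider the compact set and the continuous function
\[ K_k=\{z\in V_x\cap U\;|\;g^j(z)\in U\text{ for }|j|\le k\},\qquad
   R_k(z)=\max_{|j|\le k}\rho(g^j(z)). \]
We show by induction that $K_k$ contains a point where $R_k\le\varepsilon$. For
$k=0$, take $(x,0,0)$. Let $k\ge1$. The point found for $k-1$ lies in $K_k$, by
the choice of $\varepsilon$. So $K_k$ is not empty, and $R_k$ attains its
minimum $r$ at some $z\in K_k$. Suppose that $r>\varepsilon$, and put
$p=g^{-k}(z)$ and $q=g^k(z)$.

The number $r$ is the largest of the numbers $|g^j(z)_s|$ and $|g^j(z)_u|$,
$|j|\le k$. By (\ref{max}), \emph{all of them are smaller than $r$, except
possibly $|p_s|$ and $|q_u|$}. Let us decrease these two. For
$v\in\{0\}\times F^s_x\times F^u_x\subset T_zM$, define
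\[ Lv=\text{the orthogonal projection of }
   \big((Tg^{-k}v)_s,\,(Tg^kv)_u\big)\text{ onto }F^s_{p_c}\times F^u_{q_c}. \]
Let $v\ne0$. As $v_c=0$, it lies in $C^u$ or in $C^s$. In the first case
$Tg^kv\in C^u$ by (a), so the second component of $Lv$ is non-zero by (b). In
the second case the first component is non-zero, by symmetry. Thus the linear
map $L$ is injective. Its source and target have the same dimension, so there
is a $v$ with $Lv=-(p_s,q_u)$. For this $v$,
\[ \frac{d}{dt}\Big|_{t=0}|g^{-k}(z+tv)_s|^2=-2|p_s|^2,\qquad
   \frac{d}{dt}\Big|_{t=0}|g^{k}(z+tv)_u|^2=-2|q_u|^2. \]
When $z$ is replaced by $z+tv$ with $t>0$ small, the numbers which were equal
to $r$ decrease strictly, and the others stay below $r$. So $z+tv\in K_k$ and
$R_k(z+tv)<r$. This contradiction completes the induction.

The compact sets $K_k$ are nested and non-empty, so their intersection
$N_g\cap V_x$ is not empty. By Step~1 it is a single point, which we call
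$i_g(x)$. The map $(g,x)\mapsto i_g(x)$ has a closed graph and takes its values
in the compact set $U$, so it is continuous. Since $N\subset N_f$, the map $i_f$
is the inclusion.

\medskip\noindent\emph{Step 3: smoothness.}\medskip

For $z\in N_g$ and $\sigma\in\{c,s,u\}$, let
\[ G^\sigma_z=\{v\in T_zM\;|\;Tg^kv\in C^\sigma\text{ for all }k\in\Z\}. \]
These families are $Tg$-invariant, and the condition $v\in G^\sigma_z$ is closed
in $(g,z,v)$. Take non-zero vectors $v\in T_zM\cap C^u$ and
$w\in G^c_z\cup G^s_z$. By (a), for $k\ge0$,
\begin{equation}\label{ratio}
\frac{|Tg^{k+1}w|}{|Tg^{k+1}v|}<\lambda\,\frac{|Tg^kw|}{|Tg^kv|},
\end{equation}
so $|Tg^kw|/|Tg^kv|\to0$ as $k\to+\infty$. By the triangle inequality, the limit
is still zero if $w$ is replaced by a linear combination of such vectors. Such
a combination is therefore never equal to $v$. Together with the symmetric
statement, this reads
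\begin{equation}\label{span}
\Span(G^c_z\cup G^s_z)\cap C^u=\{0\},\qquad
\Span(G^c_z\cup G^u_z)\cap C^s=\{0\}.
\end{equation}
In particular the spaces $\Span G^c_z$ lie in $C^c$. They form an invariant
family, so $\Span G^c_z\subset G^c_z$: \emph{the set $G^c_z$ is a vector space}.
As it lies in $C^c$, the linear map $v\mapsto v_c$ from $G^c_z$ to $T_{z_c}N$ is
injective.

Let $\phi$ be a local $C^1$-parametrisation of $N$ by an open subset of $\R^n$.
Fix a point $\xi$ of this set and a basis vector $e_l$, and put
$z=i_g(\phi(\xi))$. By (\ref{lip}), the quotient
\[ \frac{i_g(\phi(\xi+te_l))-i_g(\phi(\xi))}{t} \]
stays bounded as $t\to0$. Let $v$ be one of its limit points. By (\ref{chord}),
$v\in T_zM$ and each $Tg^kv$ is a limit of multiples of chords of $N_g$, so
it lies in $C^c$. Hence
\begin{equation}\label{der}
v\in G^c_z,\qquad v_c=\partial_l\phi(\xi).
\end{equation}
Only one vector satisfies (\ref{der}), so $\partial_l(i_g\circ\phi)(\xi)$ exists
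and is this vector. It depends continuously on $(g,\xi)$, because (\ref{der}) is
a closed condition in $(g,\xi,v)$ and $|v|=|\partial_l\phi(\xi)|$ is locally
bounded. Thus $i_g$ is of class $C^1$ and depends continuously on $g$ in the
$C^1$-topology. It is an embedding, since $z\mapsto z_c$ is a left inverse.
Finally $T_zN_g\subset G^c_z$ and $\dim G^c_z\le n$, so $T_zN_g=G^c_z$.

\medskip\noindent\emph{Step 4: normal hyperbolicity.}\medskip

Let $z\in N_g$. At $y=g^{-k}(z)$, the subspace
$\{0\}\times\{0\}\times F^u_{y_c}$ of $T_yM$ lies in $C^u$, and by (a) so do all
its forward iterates. Push it to $T_zM$ by $Tg^k$, and let $P^u$ be a limit
point of the resulting subspaces as $k\to+\infty$. Then $P^u\subset G^u_z$ and
$\dim P^u=\dim E^u$. By symmetry, $G^s_z$ contains a subspace $P^s$ with
$\dim P^s=\dim E^s$.

For non-zero $v\in G^u_z$ and $w\in G^c_z$, inequality (\ref{ratio}) holds for
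all $k\in\Z$, so $|Tg^kv|/|Tg^kw|\to0$ as $k\to-\infty$. As in Step~3, it follows
that $G^c_z\cap\Span G^u_z=\{0\}$. With (\ref{span}), this shows that the sum
$G^c_z+\Span G^u_z+P^s$ is direct. Hence $\dim\Span G^u_z\le\dim E^u$, which
forces $G^u_z=P^u$. By symmetry $G^s_z=P^s$, and we obtain an invariant
splitting
\[ T_zM=T_zN_g\oplus G^s_z\oplus G^u_z. \]
Each summand has constant dimension and, as a function of $(g,z)$, a closed
graph. By compactness of the Grassmannian, it is continuous in $(g,z)$. For
$g=f$ we have $G^\sigma=E^\sigma$, since $E^\sigma$ is invariant, lies in
$C^\sigma$ and has the same dimension as $G^\sigma$. As $N$ is compact, the
strict inequalities (\ref{hyp}) and (\ref{dom}) therefore hold for $g$ and this
splitting, once $\cU$ is small enough. The theorem is proved. \qed

\paraga Although they were not needed, the local stable and unstable manifolds
are given by the same argument, run in one direction of time. Consider the
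points whose forward $g$-orbit stays in $U$. By Step~1, no non-zero chord
between them lies in $C^u$. In Step~2, fix also $a\in F^s_x$ with
$|a|<\varepsilon$, and minimise $\max_{0\le j\le k}\rho(g^j(z))$ on
$\{x\}\times\{a\}\times F^u_x$. Only $|q_u|$ can now be equal to
$r>\varepsilon$, and the second component of $L$ suffices to decrease it. So
there is exactly one $b=b_g(x,a)$ such that the forward orbit of $(x,a,b)$ stays
in $U$. In Step~3, replace $G^c_z$ by the set of vectors $w$ with
$Tg^kw\in C^c\cup C^s$ for all $k\ge0$, and $v_c$ by $(v_c,v_s)$. This shows
that $b_g$ is $C^1$ and depends continuously on $g$ in the $C^1$-topology. Its
graph is the local stable manifold of $N_g$, and the unstable one is obtained
by symmetry.

\end{document}
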